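# Banach function spaces for which all Newtonian functions are quasicontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in two settings, the Banach function spaces $X$ for which every function in the Newtonian Sobolev space $N^1X$ is quasicontinuous. This holds on all locally complete metric spaces exactly when the norm of $X$ is absolutely continuous. On $\mathbf R^n$, and on every complete Ahlfors regular space with a $1$-Poincaré inequality, it holds for a rearrangement-invariant $X$ exactly when bounded functions are dense in the optimal target space of the Sobolev embedding. Thus on $\mathbf R^n$ it holds for every Orlicz space, but fails for weak $L^p$ with $1<p\le n$. On compact spaces of this kind we also show that the Sobolev capacity depends, up to constants, only on the optimal target. Density of continuous functions is never assumed. Three further questions of Björn, Björn and Malý are answered.

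## 1. Introduction

In this paper, $\mathcal P=(\mathcal P,d,\mu)$ always denotes a metric space together with the completion $\mu$ of a Borel measure which is positive and finite on balls. Each quasi-Banach function lattice $X$ on $\mathcal P$ gives rise to a Newtonian space $N^1X$ and a Sobolev capacity $C_X$. For $X=L^p$ they go back to Shanmugalingam [23] and are treated in the books Björn–Björn [3] and Heinonen–Koskela–Shanmugalingam–Tyson [14]. Orlicz and Lorentz spaces were considered by Tuominen [24] and Costea–Miranda [9], and general lattices by L. Malý [19], [20]. The definitions are recalled in Section 2.

For $X=L^p$, $1\le p<\infty$, Björn–Björn–Shanmugalingam [6] proved that all Newtonian functions are quasicontinuous if $\mathcal P$ is complete and doubling and supports a Poincaré inequality. Eriksson-Bique–Poggi-Corradini [12] reduced these assumptions to local completeness. For general lattices, the known positive result is due to Malý [20]. It requires local compactness, the Vitali–Carathéodory property (VC) and density of continuous functions in $N^1X$. The last assumption is hard to verify, and it fails for many natural spaces.

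Björn–Björn–Malý [5] showed that quasicontinuity can fail, in particular for $X=L^\infty$. Among others they studied the following properties, whose labels we keep.

- **(A)** All functions in $N^1X$ are quasicontinuous.
- **(B)** The capacity $C_X$ is outer.
- **(D)** All weakly quasicontinuous functions are quasicontinuous.
- **(E)** Each set of capacity zero lies in open sets of arbitrarily small capacity.
- **(G)** All functions in $N^1X$ are weakly quasicontinuous.

By [5, Theorem 1.2], (A) implies the other four. The counterexamples in [5] all violate (VC). Björn–Björn [4] have since found one, on a countable space, which satisfies it. This leaves the question of which spaces $X$ have property (A). Our first result answers it when $\mathcal P$ is allowed to vary.

**Theorem 1.1.**

(a) *Let $\mathcal P$ be locally complete. If the quasinorm of $X$ is absolutely continuous and $\chi_B\in X$ for every ball $B$, then every $u\in N^1X$ is quasicontinuous.*

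(b) *Let $X$ be a Banach function space over a nonatomic standard probability space $\Omega$, and assume that its norm is not absolutely continuous. Then $\Omega$ can be identified, as a measure space, with a compact space $\mathcal P\subset\mathbf R^2$ such that $N^1X(\mathcal P)$ contains a bounded function which is not weakly quasicontinuous.*

So a Banach function space over $\Omega$ has property (A) for all locally complete metric structures if and only if its norm is absolutely continuous. The assumption $\chi_B\in X$ cannot be omitted, by [5, Example 7.2(a)].

On $\mathbf R^n$ the answer is different and lies deeper. Let $X$ be a rearrangement-invariant (r.i.) Banach function space, with $\mu$ normalized so that $\mu(\mathcal P)\ge1$, and let $Q>1$. Call a nonincreasing function $\eta:(0,1)\to[0,\infty)$ *admissible* if
$$
\|t^{1/Q}\eta^{**}(t)\chi_{(0,1)}(t)\|_{X'}\le1,\qquad\text{where }\eta^{**}(t)=\frac1t\int_0^t\eta\,ds .
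$$
The *optimal target* of $X$ is the r.i. space $Y$ on $(0,1)$ with the norm
$$
\|y\|_Y=\sup\biggl\{\int_0^1y^*\eta\,dt:\eta\text{ is admissible}\biggr\}.\tag{1.1}
$$
When $Q=n$, this is the smallest r.i. space into which $W^1X((0,1)^n)$ embeds, see Edmunds–Kerman–Pick [11] and Kerman–Pick [16]. For instance, $X=L^p$ with $1\le p<n$ gives the Lorentz space $Y=L^{np/(n-p),p}$. Moreover, $Y=L^\infty$ exactly when $X$ is locally contained in $L^{n,1}$, see Cianchi–Pick [8]. Our proofs use only the formula (1.1).

The following is our main result.

**Theorem 1.2.** *Assume that $\mathcal P$ is complete and Ahlfors $Q$-regular, $Q>1$, and supports a $1$-Poincaré inequality. Let $X$ be an r.i. Banach function space with optimal target $Y$. Then the following are equivalent:*

(a) *Every $u\in N^1X$ is quasicontinuous.*

(b) *Every bounded $u\in N^1X$ is weakly quasicontinuous.*

(c) *$L^\infty(0,1)$ is dense in $Y$.*

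Condition (c) says that either $Y=L^\infty$ or the norm of $Y$ is absolutely continuous. The theorem covers $\mathbf R^n$ with $n\ge2$, as well as the Heisenberg groups and other Carnot groups. On $\mathbf R^n$ it is also a statement about the distributional Sobolev space $W^1X$, see Remark 7.3.

**Corollary 1.3.** *Let $\mathcal P$ be as in Theorem 1.2.*

(a) *Property* (A) *holds for every Orlicz space $X$.*

(b) *Let $X$ have the Marcinkiewicz norm $\sup_{t>0}\Phi(t)^{-1}\int_0^tf^*\,ds$, where $\Phi$ is concave and increasing with $\Phi(0+)=0$. Then* (A) *holds if and only if $\int_0^1\Phi'(t)t^{1/Q-1}\,dt<\infty$.*

(c) *For $X=L^{p,q}$, with $1<p<\infty$ and $1\le q\le\infty$, property* (A) *fails if and only if $q=\infty$ and $p\le Q$.*

No $\Delta_2$-condition is needed in (a), whereas by Theorem 1.1 it is needed on general compact spaces. For earlier work on fine properties of Orlicz–Sobolev functions on $\mathbf R^n$, see J. Malý–Swanson–Ziemer [18]. The spaces in the counterexamples of [4] and [5] support no Poincaré inequality. Part (c) shows that quasicontinuity can fail on $\mathbf R^n$ itself, for a space which satisfies (VC) and has an outer capacity.

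The optimal target appears in Theorem 1.2 because it determines the capacity.

**Theorem 1.4.** *Let $\mathcal P$ be as in Theorem 1.2 and compact. Let $X_1$ and $X_2$ be r.i. Banach function spaces with optimal targets $Y_1$ and $Y_2$. Then there is a constant $C$ such that $C_{X_2}(E)\le C\,C_{X_1}(E)$ for all $E\subset\mathcal P$ if and only if $Y_1\subset Y_2$.*

The idea behind both theorems is that steepness can be traded for measure. A function with slope $a$ on a set of measure $m$ has a majorant with slope $a(m/t)^{1/Q}$ on a set of measure about $t$, for any $t\in[m,1]$. We split a Sobolev function into such pieces and use the minimax theorem to make the best trade for all pieces at once. The resulting bound is a norm in $Y$. Suitable unions of small balls show that it is sharp.

It was asked in [5, Remark 1.3] whether (E) implies (D), and whether (E) and (G) together imply (A). Both questions have positive answers.

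**Proposition 1.5.** *For every $\mathcal P$ and $X$, property* (E) *implies* (D). *Hence* (A) *holds if and only if* (E) *and* (G) *hold.*

It was also asked in [5] whether properness is needed in their Theorem 1.5, which derives (B) from (VC). Example 7.4 shows that it cannot be replaced by completeness.

The paper is organized as follows. Section 2 contains the background, and Theorem 1.1 and Proposition 1.5 are proved in Section 3. The majorants are constructed in Section 4, and the matching lower bound is obtained in Section 5. Theorems 1.2 and 1.4 are deduced in Section 6. Section 7 contains the proof of Corollary 1.3 and the examples.

## 2. Function lattices and Newtonian spaces

We follow the conventions of [5]. A *quasi-Banach function lattice* $X$ is a complete quasinormed space of measurable functions whose quasinorm is continuous and monotone with respect to $|f|$. If $c_\triangle$ is the constant in its triangle inequality, then $\|\sum_j|f_j|\|_X\le\sum_jc_\triangle^j\|f_j\|_X$. It is a *Banach function space* if it is normed and has the Fatou property, and if $L^\infty(E)\subset X(E)\subset L^1(E)$ continuously whenever $\mu(E)<\infty$. The associate space is then denoted by $X'$.

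The quasinorm is *absolutely continuous* if $\|f\chi_{E_j}\|_X\to0$ whenever $f\in X$ and $E_j$ decrease to a null set. Property (VC) means that $\|f\|_X$ is the infimum of $\|v\|_X$ over all lower semicontinuous $v\ge|f|$.

Newtonian functions are defined everywhere, with values in $[-\infty,\infty]$. A Borel function $g\ge0$ is an *upper gradient* of $u$ if
$$
|u(x)-u(z)|\le\int_\gamma g\,ds
$$
for each nonconstant rectifiable curve $\gamma$ with endpoints $x$ and $z$. The left-hand side is read as $\infty$ if one of the values is infinite. The space $N^1X$ consists of the measurable $u$ with
$$
\|u\|_{N^1X}=\|u\|_X+\inf_g\|g\|_X<\infty ,
$$
where $g$ ranges over the upper gradients of $u$. The capacity is
$$
C_X(E)=\inf\{\|u\|_{N^1X}:u\ge1\text{ on }E\},
$$
and "q.e." means outside a set of capacity zero. The capacity is *outer* if $C_X(E)$ is always the infimum of $C_X(G)$ over open sets $G\supset E$.

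A function $u$ is *weakly quasicontinuous* if there are sets $E$ of arbitrarily small capacity such that $u|_{\mathcal P\setminus E}$ is finite and continuous. It is *quasicontinuous* if these sets can be taken open.

We shall use the following known facts.

- **(F1)** We have $C_X(\bigcup_jE_j)\le\sum_jc_\triangle^jC_X(E_j)$. Functions in $N^1X$ which agree a.e. agree q.e. See [19, Theorem 3.4 and Corollary 6.14].
- **(F2)** If $G$ is open and $\mu(N)=0$, then $C_X(G)=C_X(G\setminus N)$. See [20, Proposition 3.3].
- **(F3)** Property (VC) holds if, for every ball $B$, the function $\chi_B$ belongs to $X$ and has absolutely continuous quasinorm. This is the case for r.i. Banach function spaces $X\not\subset L^\infty$. See [20, Proposition 2.1].
- **(F4)** If $\mathcal P$ is proper and (VC) holds, then $C_X$ is outer. See [5, Theorem 1.5].

## 3. The proofs of Theorem 1.1 and Proposition 1.5

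The first proof uses the distance functions from [6] and the "good functions" from [12]. Unlike the proofs of quasicontinuity in those papers, it involves no approximation by continuous functions.

*Proof of Theorem 1.1*(a). Let $u\in N^1X$ have the upper gradient $g\in X$. Let $B=B(x_0,r)$ be a ball with $r\le1$ such that $\overline{2B}$ is complete. Countably many such balls cover $\mathcal P$. By (F1), it therefore suffices to find open sets $G$ of arbitrarily small capacity such that $u|_{B\setminus G}$ is finite and continuous.

By Luzin's theorem there are compact sets $L_1\subset L_2\subset\dots\subset2B$ such that each $u|_{L_i}$ is finite and continuous and the open sets $U_i=2B\setminus L_i$ decrease to a null set. By absolute continuity we may pass to a subsequence for which $\sum_i\chi_{U_i}\in X$. By (F3), $g$ has a lower semicontinuous majorant $\rho_0\in X$. Put
$$
\rho=\rho_0+\chi_{2B}+\sum_{i=1}^\infty\chi_{U_i}\in X .
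$$
Then $\rho$ is lower semicontinuous, and $\|\rho\chi_{U_i}\|_X\to0$.

We need the following compactness property. Let $\gamma_n$ be rectifiable curves which lie in $2B$, except possibly for their final points. Assume that $\int_{\gamma_n}\rho\,ds\le1$ and that the initial points converge. Then a subsequence, parametrized by constant speed, converges uniformly to a curve $\gamma$ with
$$
\int_\gamma\rho\,ds\le\liminf_{n\to\infty}\int_{\gamma_n}\rho\,ds .\tag{3.1}
$$
Indeed, the lengths are at most $1$. Since $\rho\ge i$ on $U_i$, every point of $\gamma_n$ lies within distance $1/i$ of $L_i\cup\{\gamma_n(0)\}$. The union of the curves is thus totally bounded in the complete space $\overline{2B}$, and the Arzelà–Ascoli theorem applies. The lower semicontinuity of $\rho$ gives (3.1).

Define
$$
\delta_i(x)=\min\biggl\{1,\inf_\gamma\int_\gamma\rho\,ds\biggr\},
$$
where $\gamma$ ranges over the rectifiable, possibly constant, curves from $x$ to $\mathcal P\setminus U_i$. Each such curve can be stopped when it first leaves $U_i$, so (3.1) shows that $\delta_i$ is lower semicontinuous.

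Moreover, $\rho\chi_{U_i}$ is an upper gradient of $\delta_i$. For curves in $U_i$ this is the triangle inequality. For any other curve $\gamma$, both endpoint values of $\delta_i$ lie between $0$ and $\int_\gamma\rho\chi_{U_i}\,ds$. Since $\delta_i\le\chi_{U_i}$, we get $\|\delta_i\|_{N^1X}\le2\|\rho\chi_{U_i}\|_X\to0$. By choosing the indices $i_j$ large, we can therefore make the capacity of the open set
$$
G=\bigcup_{j=1}^\infty\{\delta_{i_j}>2^{-j-1}r\}
$$
as small as we like.

Let $x_n\to x$, with all these points in $B\setminus G$, and fix $j$. There are curves $\gamma_n$ from $x_n$ to points $z_n\notin U_{i_j}$, stopped as above, with $\int_{\gamma_n}\rho\,ds\le2^{-j}r$. Their lengths are at most $r/2$, so $z_n\in L_{i_j}$. Along a subsequence, they converge to a curve from $x$ to some $z\in L_{i_j}$ which satisfies the same bound. As $\rho\ge g$, the values $u(x_n)$ and $u(x)$ are finite, and
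$$
|u(x_n)-u(x)|\le2^{1-j}r+|u(z_n)-u(z)|.
$$
The last term tends to $0$ along the subsequence. The argument applies to every subsequence of $(x_n)$ and every $j$, so $u(x_n)\to u(x)$. ∎

*Proof of Theorem 1.1*(b). Since absolute continuity fails, the Fatou property gives a function $0\le g\in X$ and disjoint sets $\Omega_1,\Omega_2,\dots$ with $\|g\chi_{\Omega_n}\|_X>1$. By the Lorentz–Luxemburg theorem [2, Chapter 1], there are $h_n\ge0$, vanishing outside $\Omega_n$, such that
$$
\|h_n\|_{X'}\le1\quad\text{and}\quad\int gh_n\,d\mu\ge1 .
$$
We replace $\Omega_n$ by $\{h_n>0\}$. After passing to a subsequence, the set $\Omega_0=\Omega\setminus\bigcup_{n\ge1}\Omega_n$ has positive measure, and one of the following two cases occurs.

*Case 1: $\|\chi_{\Omega_n}\|_X\to0$.* Put $h_0=\chi_{\Omega_0}$ and $l_n=\int h_n\,d\mu$. Then $l_n\le\|\chi_{\Omega_n}\|_X\to0$ as $n\to\infty$. Let $I_n$, $n\ge0$, be closed segments of lengths $l_n$, issuing from the origin in distinct directions. Their union $\mathcal P$ is compact. By the isomorphism theorem for standard measure spaces, we may identify $\Omega_n$ with $I_n$ so that $h_n\,d\mu$ becomes arc length. We take $g$ to be a Borel function on $\mathcal P$.

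Let $v\in N^1X$ have the upper gradient $\rho$. Averaging over $I_0$ gives
$$
|v(0)|\le\frac1{l_0}\int_{I_0}|v|\,d\mu+\int_{I_0}\rho\,d\mu\le C(\|v\|_X+\|\rho\|_X).\tag{3.2}
$$
For $x\in I_n$ we also have $|v(x)|\le|v(0)|+\int\rho h_n\,d\mu\le|v(0)|+C\|\rho\|_X$, with $C$ independent of $n$. Hence the capacities of nonempty sets are bounded away from $0$, and weakly quasicontinuous functions are continuous.

Now let $u(x)=\min\{1,\int_{[0,x]}g\,ds\}$. Every curve in $\mathcal P$ covers the unique arc joining its endpoints, so $g$ is an upper gradient of $u$, and $u\in N^1X$. But $u(0)=0$, while $u=1$ at the tips of $I_n$, $n\ge1$, and these tips tend to $0$.

*Case 2: $\inf_n\|\chi_{\Omega_n}\|_X>0$.* Here we use the set from [5, Example 6.6]. Identify $\Omega_0$ with $I_0=[-1,0]$ and $\Omega_n$ with $I_n=[2^{-2n-1},2^{-2n}]$, so that $\mu$ is a multiple of Lebesgue measure on each interval. Let $\mathcal P=\bigcup_nI_n$. The function $u=\chi_{I_0}$ has the upper gradient $0$. If $u|_{\mathcal P\setminus E}$ is continuous, then $E$ contains either $0$ or some $I_n$ with $n\ge1$. We have $C_X(\{0\})>0$ as in (3.2), and $C_X(I_n)\ge\|\chi_{I_n}\|_X$. So $C_X(E)$ cannot be arbitrarily small. ∎

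*Proof of Proposition 1.5.* Let $u$ be weakly quasicontinuous. Choose sets $E_j$ with $C_X(E_j)<(2c_\triangle)^{-j}$ such that $u|_{\mathcal P\setminus E_j}$ is finite and continuous. The sets $F_m=\mathcal P\setminus\bigcup_{j\ge m}E_j$ increase, and $C_X(\mathcal P\setminus F_m)\to0$. Thus $N=\mathcal P\setminus\bigcup_mF_m$ has capacity zero.

Each $x\in\overline{F}_m\setminus N$ belongs to some $F_k\supset F_m$. So $u(x)$ is finite and is the limit of $u(z)$ as $F_m\ni z\to x$. Since this holds at every such $x$, the restriction of $u$ to $\overline F_m\setminus N$ is continuous. By (E) there is an open set $G\supset N$ of small capacity. For large $m$, the open set $G\cup(\mathcal P\setminus\overline F_m)$ has small capacity too. This proves (D). The last statement follows, since (A) implies (E) and (G). ∎

## 4. Lipschitz majorants

*In Sections 4–6, $\mathcal P$ and $X$ are as in Theorem 1.2.*

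Thus $\mu(B(x,r))\simeq r^Q$ for $0<r<\operatorname{diam}\mathcal P$, and there is $\sigma\ge1$ such that
$$
\int_B|u-u_B|\,d\mu\lesssim r\int_{\sigma B}g\,d\mu\tag{4.1}
$$
for all balls $B$ of radius $r$ and all locally integrable $u$ with upper gradient $g$. Here $u_B$ is the mean value. The constants $C$ and $c$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\mathcal P$ and the function spaces involved. Note that $\mathcal P$ is proper.

The norms of $X$ and $X'$ are also applied to functions on $(0,1)$, extended by zero, through the Luxemburg representation. We write $f^*$ for the nonincreasing rearrangement, $f^{**}=(f^*)^{**}$, and $f\prec h$ if $f^{**}\le h^{**}$. The following facts from Bennett–Sharpley [2] are used freely:

- the Hardy–Littlewood inequality and the subadditivity of $f\mapsto f^{**}$;
- the boundedness of dilations on r.i. spaces;
- the inequality $\|f\|\le\|h\|$ for $f\prec h$ and every r.i. norm;
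- the formula $\|f\|_X=\sup\int f^*\phi\,dt$, taken over nonincreasing $\phi\ge0$ with $\|\phi\|_{X'}\le1$.

The supremum operator in the first lemma is familiar from [16].

**Lemma 4.1.** (a) *If $\eta$ is admissible and $\omega(s)=\sup_{s\le t\le1}t^{1/Q}\eta^{**}(t)$, then $\|\omega\|_{X'}\lesssim1$.*

(b) *If $a_k>0$ and $0<m_k\le1$, then*
$$
\Bigl\|\sum_ka_km_k^{1/Q}\chi_{(0,m_k)}\Bigr\|_Y\lesssim\Bigl\|\sum_ka_k\chi_{(0,m_k)}\Bigr\|_X .
$$

*Proof.* Let $f(t)=t^{1/Q}\eta^{**}(t)$. Since $\eta^{**}$ is nonincreasing, $f\ge\frac12f(t)$ on $(t/2,t)$. Hence $\omega(s)\le2f^*(s/3)$, which gives (a). For (b), note that $m_k^{1/Q}\int_0^{m_k}\eta\,dt=m_kf(m_k)\le\int_0^{m_k}\omega\,dt$. Multiply by $a_k$, sum, and use (a). ∎

For a Lipschitz function $w$, let
$$
\operatorname{Lip}w(x)=\limsup_{z\to x}\frac{|w(z)-w(x)|}{d(z,x)}\quad\text{and}\quad Dw=|w|+\operatorname{Lip}w .
$$
The function $\operatorname{Lip}w$ is an upper gradient of $w$. At a density point $x\in A$ of a measurable set $A$, the upper limit may be taken along $A$, because $\operatorname{dist}(z,A)=o(d(z,x))$. In particular, two Lipschitz functions have the same $\operatorname{Lip}$ a.e. on the set where they agree. We write $M$ for the centred Hardy–Littlewood maximal operator, and $M_R$ for its restriction to radii at most $R$.

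**Definition 4.2.** Let $a>0$ and $0<m\le1$. An *$(a,m)$-block* is an $a$-Lipschitz function $w$ with $\int_{\mathcal P}Dw\,d\mu\le am$.

**Lemma 4.3.** *Let $w$ be an $(a,m)$-block, let $m\le t\le1$, and put $b=a(m/t)^{1/Q}$. Then there is a Lipschitz function $v\ge|w|$ with $Dv\prec Cb\chi_{(0,t)}$.*

*Proof.* We may assume that $w\ge0$. Let $B$ be a ball of radius $r\le2\operatorname{diam}\mathcal P$, let $z\in B$, and put $I=\int_{2\sigma B}\operatorname{Lip}w\,d\mu$. For $0<\varrho\le r$, apply (4.1) to $2B$ and to the balls $B(z,2^{-i}r)$ down to the scale $\varrho$. Since $Q>1$, summation gives
$$
|w(z)-w_B|\lesssim a\varrho+\varrho^{1-Q}I .
$$
We also have $|w(z)-w_B|\le2ar$. Optimizing in $\varrho$ therefore yields
$$
|w(z)-w_B|\lesssim a^{1-1/Q}I^{1/Q}.\tag{4.2}
$$
Applied to balls of radius $\min\{1,\operatorname{diam}\mathcal P\}$, this shows that $w\lesssim am+am^{1/Q}\lesssim am^{1/Q}\le b$.

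Let $v(x)=\sup_z(w(z)-b\,d(x,z))$. Then $v$ is $b$-Lipschitz and $w\le v\lesssim b$, so $Dv\lesssim b$. If $x$ lies in $U=\{v>w\}$, then $w(z)-w(x)>b\,d(x,z)$ for some $z$. Inequality (4.2) for the ball $B(x,2d(x,z))$ now gives $M(\operatorname{Lip}w)(x)\gtrsim b^Qa^{1-Q}$. By the weak type inequality for $M$,
$$
\mu(U)\lesssim a^{Q-1}b^{-Q}am=t .
$$
Outside $U$ we have $Dv=Dw$ a.e. Hence $\int Dv\,d\mu\lesssim am+bt\le2bt$. Together with $Dv\lesssim b$, this proves the lemma. ∎

The next result is the key step.

**Proposition 4.4.** *Let $w_k$ be $(a_k,m_k)$-blocks, $k=1,2,\dots$, and assume that*
$$
y=\sum_ka_km_k^{1/Q}\chi_{(0,m_k)}\in Y .
$$
*Then there are Lipschitz functions $v_k\ge|w_k|$ such that the lower semicontinuous function $v=\sum_kv_k$ satisfies $\|v\|_{N^1X}\lesssim\|y\|_Y$.*

*Proof.* Let $T_k$ be the finite set of numbers $2^im_k\le1$ with $i=0,1,\dots$. For $t\in T_k$, let $v_{k,t}$ be the majorant of $|w_k|$ from Lemma 4.3. Given probability vectors $\theta_k=(\theta_{k,t})_{t\in T_k}$, put
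$$
v_k=\sum_{t\in T_k}\theta_{k,t}v_{k,t}\quad\text{and}\quad f_\theta=\sum_k\sum_{t\in T_k}\theta_{k,t}\,a_k\Bigl(\frac{m_k}t\Bigr)^{1/Q}\chi_{(0,t)} .
$$
Then $\rho:=\sum_kDv_k\prec Cf_\theta$. The function $\rho$ dominates $v$ and is an upper gradient of $v$. (If $\int_\gamma\rho\,ds<\infty$, then $v$ is finite at some point of $\gamma$, and hence on all of $\gamma$.) It thus suffices to find $\theta$ with
$$
\|f_\theta\|_X\le4Q\|y\|_Y .\tag{4.3}
$$

We may assume that there are only finitely many blocks. Indeed, the sets of $\theta$ for which the first $N$ terms of $f_\theta$ obey the bound in (4.3) are closed and decreasing in a compact product of simplices. If they are all nonempty, then they have a common point, which satisfies (4.3) by the Fatou property.

Let $\phi$ range over the convex set of nonincreasing functions $\phi\ge0$ on $(0,1)$ with $\|\phi\|_{X'}\le1$. The minimax theorem gives
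$$
\min_\theta\|f_\theta\|_X=\sup_\phi\min_\theta\int_0^1f_\theta\phi\,dt=\sup_\phi\sum_ka_km_k^{1/Q}\min_{t\in T_k}t^{1-1/Q}\phi^{**}(t).\tag{4.4}
$$
Fix $\phi$ and define
$$
\psi(s)=\min_{s\le t\le1}t^{1-1/Q}\phi^{**}(t)\quad\text{and}\quad h(s)=s^{1/Q-1}\psi(s).
$$
Every $t\in[m_k,1]$ lies in $[t',2t')$ for some $t'\in T_k$. So the last minimum in (4.4) is at most $2\psi(m_k)$.

Clearly $\psi$ is nondecreasing. We claim that $h$ is nonincreasing. Let $s<s'$ and $t\ge s$. If $t\ge s'$, then $t^{1-1/Q}\phi^{**}(t)\ge\psi(s')$. If $t<s'$, then
$$
t^{1-1/Q}\phi^{**}(t)\ge s^{1-1/Q}\phi^{**}(s')\ge(s/s')^{1-1/Q}\psi(s').
$$
Thus $\psi(s)\ge(s/s')^{1-1/Q}\psi(s')$, which is the claim. Moreover,
$$
\int_0^th\,ds\le Qt^{1/Q}\psi(t)\le Qt\phi^{**}(t).
$$
Hence $h\prec Q\phi$, and so $\|h\|_{X'}\le Q$.

It also follows that $\psi(s)/s$ is nonincreasing. The least concave majorant of $\psi$ is therefore nondecreasing and at most $2\psi$, see [2, Chapter 2, Proposition 5.10]. On $[0,\min_km_k]$, replace it by the linear function which vanishes at $0$ and has the same value at $\min_km_k$. The result is still concave, so it has the form $\int_0^s\eta\,dt$ with $\eta\ge0$ nonincreasing. We have
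$$
\psi(m_k)\le\int_0^{m_k}\eta\,dt\quad\text{and}\quad s^{1/Q}\eta^{**}(s)\le2h(s).
$$
Thus $\eta/(2Q)$ is admissible, and the sum in (4.4) is at most $2\int_0^1y\eta\,dt\le4Q\|y\|_Y$. This proves (4.3). ∎

We next split a Newtonian function into blocks. The proof combines Lipschitz truncation with a discretization of the $K$-functional. Both tools come from interpolation theory, see DeVore–Scherer [10], Badr [1] and Janson [15]. If $X\not\subset L^\infty$, then any upper gradient can be made essentially unbounded by adding a function of arbitrarily small norm.

**Lemma 4.5.** *Let $u\in N^1X$ have an essentially unbounded upper gradient $g\in X$, and put $f=|u|+g$. Then there are Lipschitz functions $u_k\in N^1X$, $k\ge0$, such that $u_k\to u$ a.e. and*
$$
\|u_0\|_{L^\infty}+\|Du_0\|_X\lesssim\|f\|_X .
$$
*Moreover, $w_k=u_k-u_{k-1}$ is an $(a_k,m_k)$-block for $k\ge1$, where $m_k$ is nonincreasing and tends to $0$, and*
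$$
\sum_ka_k\chi_{(0,m_k)}\prec Cf .\tag{4.5}
$$

*Proof.* Let $K(t)=tf^{**}(t)$. Then $K(t)\to0$ and $f^{**}(t)\to\infty$ as $t\to0$. Put $t_0=1$, and let $t_k$ be the largest $t$ such that
$$
K(t)\le\tfrac12K(t_{k-1})\quad\text{and}\quad f^{**}(t)\ge2f^{**}(t_{k-1}).\tag{4.6}
$$
Then $t_k\le t_{k-1}/4$, and one of the two inequalities is an equality at $t=t_k$. Write $\lambda_k=f^{**}(t_k)$.

The function $(f-f^*(t_k))_+$ has integral at most $K(t_k)=\lambda_kt_k$. By the weak type inequality, there is a constant $C_0$ such that the increasing sets $F_k=\{Mf\le C_0\lambda_k\}$ satisfy $\mu(\mathcal P\setminus F_k)\le t_k$.

By (4.1) and Hajłasz–Koskela [13, Theorem 3.2], all Lebesgue points $x$ and $z$ of $u$ satisfy
$$
|u(x)-u(z)|\lesssim d(x,z)(M_Rg(x)+M_Rg(z)),\qquad R=2\sigma d(x,z).\tag{4.7}
$$
McShane extension and truncation now give a Lipschitz function $u_k$ which equals $u$ at the Lebesgue points in $F_k$, and whose Lipschitz constant and supremum norm are at most $C\lambda_k$.

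For rational $q,\delta>0$, apply (4.7) at the density points of the set of Lebesgue points $x\in F_k$ with $M_\delta g(x)\le q$. It shows that $\operatorname{Lip}u_k\lesssim q$ a.e. in this set. Since $M_\delta g\to g$ a.e. as $\delta\to0$, we obtain
$$
Du_k\lesssim f+\lambda_k\chi_{\mathcal P\setminus F_k}\quad\text{a.e.}
$$
Hence $u_k\in N^1X$. The bounds for $u_0$ follow because $\lambda_0\lesssim\|f\|_X$. Clearly $u_k\to u$ a.e.

The function $w_k$ is $C\lambda_k$-Lipschitz, and $Dw_k=0$ a.e. in $F_{k-1}$. Therefore
$$
\int_{\mathcal P}Dw_k\,d\mu\lesssim\int_{\mathcal P\setminus F_{k-1}}f\,d\mu+\lambda_kt_k+\lambda_{k-1}t_{k-1}\lesssim K(t_{k-1}).
$$
If the first inequality in (4.6) is an equality, then $w_k$ is a $(C\lambda_k,t_k)$-block. Otherwise $\lambda_k=2\lambda_{k-1}$, and $w_k$ is a $(C\lambda_{k-1},t_{k-1})$-block. Each pair $(C\lambda_j,t_j)$ is thus used at most twice. Summing two geometric series, we get
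$$
\int_0^t\sum_j\lambda_j\chi_{(0,t_j)}\,ds=\sum_{t_j\le t}K(t_j)+t\sum_{t_j>t}\lambda_j\le4K(t),
$$
and (4.5) follows. ∎

## 5. The capacity of unions of balls

For a finite Borel measure $\nu$, let
$$
\mathcal M\nu(x)=\sup_{0<r\le6\sigma}r^{1-Q}\nu(B(x,r)).
$$
The following lemma is a weak form of the weighted Meyers–Ziemer inequality, see Meyers–Ziemer [21], Myyryläinen–Pérez–Weigt [22] and Bortz–Moen–Olivo–Pérez–Rela [7] for Euclidean results. We include the proof by the boxing argument, which was developed on metric spaces by Kinnunen–Korte–Shanmugalingam–Tuominen [17].

**Lemma 5.1.** *There is $\varepsilon_0>0$ with the following property. Let $u\in N^1X$ have the upper gradient $g\in X$, and assume that $0\le u\le1$, that $\|u\|_X\le\varepsilon_0$, and that $u=1$ on an open set $E$. Then*
$$
\nu(E)\lesssim\int_{\mathcal P}g\,\mathcal M\nu\,d\mu
$$
*for every finite Borel measure $\nu$.*

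*Proof.* We may assume that the right-hand side is finite. Put $\Lambda(\tau)=\int_{\{u\le\tau\}}g\,\mathcal M\nu\,d\mu$. Fix $\tau\in(\frac12,1)$ and let $U=\{u>\tau\}$.

If $\varepsilon_0$ is small, then $U$ occupies at most half the measure of each ball of radius $1$. For $x\in E$, take the largest $i\ge0$ such that $U$ occupies at most half of $B(x,2^{-i})$. By doubling, it occupies at least a fixed fraction of that ball. The $5r$-covering lemma gives countably many such balls $B_l$, with radii $\varrho_l\le1$, such that the balls $\sigma B_l$ are disjoint and the balls $5\sigma B_l$ cover $E$.

The functions $\min\{1,(u-\tau)_+/\varepsilon\}$ tend to $\chi_U$ as $\varepsilon\to0$. They have the $1$-weak upper gradients $\varepsilon^{-1}g\chi_{A_\varepsilon}$, where $A_\varepsilon=\{\tau<u\le\tau+\varepsilon\}$, and (4.1) holds also for such gradients, see [3]. Hence
$$
\varrho_l^{Q-1}\lesssim\liminf_{\varepsilon\to0}\frac1\varepsilon\int_{\sigma B_l\cap A_\varepsilon}g\,d\mu .
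$$
We also have $\nu(5\sigma B_l)\lesssim\varrho_l^{Q-1}\mathcal M\nu(z)$ for every $z\in\sigma B_l$. Summing over $l$ and using Fatou's lemma, we get
$$
\nu(E)\lesssim\liminf_{\varepsilon\to0}\frac{\Lambda(\tau+\varepsilon)-\Lambda(\tau)}\varepsilon .
$$
Since $\Lambda$ is nondecreasing, integration over $\frac12<\tau<1$ completes the proof. ∎

Fix $x_0\in\mathcal P$. For $k\ge1$, let $Z_k$ be a maximal $2^{-k}$-separated subset of $B(x_0,1)$, so that $\#Z_k\simeq2^{kQ}$. Given numbers $1\ge t_1\ge t_2\ge\dots\ge0$ tending to $0$, put
$$
r_k=2^{-k-1}t_k^{1/Q},\qquad E_k=\bigcup_{z\in Z_k}B(z,r_k),\qquad y_j=\sum_{k\ge j}2^k\chi_{(0,t_k)} .\tag{5.1}
$$
Indices with $t_k=0$ are omitted. The balls forming $E_k$ are disjoint, $\mu(E_k)\simeq t_k$, and $r_{k+1}\le r_k/2$. Note that these sets do not depend on $X$.

**Proposition 5.2.** *Assume that $y_1\in Y$, and let $j\ge1$. Then there are Lipschitz functions $v_k\ge\chi_{E_k}$, $k\ge j$, with $\|\sum_{k\ge j}v_k\|_{N^1X}\lesssim\|y_j\|_Y$. Moreover,*
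$$
\min\{1,\|y_j\|_Y\}\lesssim C_X\Bigl(\bigcup_{k\ge j}E_k\Bigr)\lesssim\|y_j\|_Y .
$$

*Proof.* The function $w_k=\min\{1,(2-\operatorname{dist}(\cdot,Z_k)/r_k)_+\}$ equals $1$ on $E_k$ and is a $(C/r_k,t_k)$-block. Since $t_k^{1/Q}/r_k=2^{k+1}$, Proposition 4.4 gives the first statement and the upper bound.

For the lower bound, let $E=\bigcup_{k\ge j}E_k$. Let $\chi_E\le u\le1$, and let $g$ be an upper gradient of $u$. We shall show that $\|y_j\|_Y\lesssim\|g\|_X$ whenever $\|u\|_X+\|g\|_X$ is below a fixed small constant.

Take an admissible $\eta$, and let $\omega$ be as in Lemma 4.1. For $k\ge j$, define
$$
\beta_k=\int_{t_{k+1}}^{t_k}\eta\,dt,\qquad\nu_k=2^k\beta_k\frac{\mu|_{E_k}}{\mu(E_k)},\qquad\nu=\sum_{k\ge j}\nu_k,\qquad S=\nu(E)=\sum_{k\ge j}2^k\beta_k .
$$
Since $2^k\le y_j\le2^{k+1}$ on $(t_{k+1},t_k)$, we have
$$
S\le\int_0^1y_j\eta\,dt\le2S .\tag{5.2}
$$
In particular, $S$ is finite. We claim that
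$$
(\mathcal M\nu)^*(s)\lesssim S+\omega(s),\qquad0<s<1 .\tag{5.3}
$$

Let $x\in\mathcal P$ and $0<r\le6\sigma$. If $r\ge2^{-k}$, then $B(x,r)$ meets at most $C(2^kr)^Q$ of the balls forming $E_k$. Hence
$$
r^{1-Q}\nu_k(B(x,r))\lesssim2^k\beta_k .\tag{5.4}
$$
If $r<2^{-k}$, then it meets boundedly many of them, and so
$$
\nu_k(B(x,r))\lesssim\beta_k2^{k(1-Q)}\min\{1,r/r_k\}^Q .
$$
This has two consequences. First, since $2^kr_k\simeq t_k^{1/Q}$,
$$
r^{1-Q}\nu_k(B(x,r))\lesssim\beta_kt_k^{1/Q-1}\min\Bigl\{\Bigl(\frac{r_k}r\Bigr)^{Q-1},\frac r{r_k}\Bigr\}.\tag{5.5}
$$
Second, the left-hand side vanishes unless $\operatorname{dist}(x,Z_k)\le2\max\{r,r_k\}$. Therefore
$$
r^{1-Q}\nu_k(B(x,r))\lesssim\beta_kh_k(x),\qquad\text{where }h_k=(2^k\operatorname{dist}(\cdot,Z_k))^{1-Q}.\tag{5.6}
$$
Counting the points of $Z_k$ shows that $\mu(\{h_k>\lambda\})\lesssim\lambda^{-Q/(Q-1)}$. Thus $h_k^{**}(s)\lesssim s^{1/Q-1}$.

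Now fix $s\in(0,1)$. For the indices with $r\ge2^{-k}$ we use (5.4). For the remaining indices we use (5.5) if $t_k>s$, and (5.6) if $t_k\le s$. When $t_k>s$, we have
$$
\beta_kt_k^{1/Q-1}\le t_k^{1/Q}\eta^{**}(t_k)\le\omega(s).
$$
The minima in (5.5) have a bounded sum over $k$, because $r_{k+1}\le r_k/2$. Altogether,
$$
\mathcal M\nu\lesssim S+\omega(s)+\sum_{t_k\le s}\beta_kh_k .
$$
The rearrangement of the last sum at $s$ is at most
$$
\sum_{t_k\le s}\beta_kh_k^{**}(s)\lesssim s^{1/Q-1}\int_0^s\eta\,dt\le\omega(s).
$$
This proves (5.3).

The function $\mathcal M\nu$ vanishes outside $B(x_0,6\sigma+2)$, whose measure is a fixed constant. Lemma 5.1, the Hardy–Littlewood inequality, (5.3) and Lemma 4.1(a) now give
$$
S\lesssim\int_{\mathcal P}g\,\mathcal M\nu\,d\mu\lesssim\int_0^1g^*(\mathcal M\nu)^*\,ds\lesssim\|g\|_X(S+1).
$$
If $\|g\|_X$ is small enough, it follows that $S\lesssim\|g\|_X$. By (5.2), taking the supremum over $\eta$ yields $\|y_j\|_Y\lesssim\|g\|_X$. ∎

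## 6. The proofs of Theorems 1.2 and 1.4

We first dispose of the case $X\subset L^\infty$. Then each $u\in N^1X$ belongs to $N^{1,p}_{\rm loc}$ with $p>Q$, and is therefore continuous, by [3, Corollary 5.49]. Moreover,
$$
\|t^{1/Q}\eta^{**}\|_{X'}\lesssim\|t^{1/Q}\eta^{**}\|_{L^1(0,1)}\le Q\int_0^1\eta\,dt .
$$
So $c\delta^{-1}\chi_{(0,\delta)}$ is admissible for all $0<\delta<1$, and $Y=L^\infty$. All the statements in Theorem 1.2 are thus true in this case.

If $X\not\subset L^\infty$, then $C_X$ is outer, by (F3) and (F4).

It is convenient to add a fourth statement to those in Theorem 1.2.

**(d)** *Whenever $a_k>0$, $1\ge m_1\ge m_2\ge\dots>0$, $m_k\to0$ and $\sum_ka_k\chi_{(0,m_k)}\in X$, the tails*
$$
\tau_j=\sum_{k\ge j}a_km_k^{1/Q}\chi_{(0,m_k)}
$$
*tend to $0$ in $Y$.*

*Proof of Theorem 1.2.* We may assume that $X\not\subset L^\infty$. The implication (a)⇒(b) is trivial.

(c)⇒(d) By Lemma 4.1(b), $\tau_1\in Y$. Put $T_j=\sum_{k<j}a_km_k^{1/Q}$. If $T_j$ is bounded, then $\tau_j\to0$ uniformly, and hence in $Y$. Otherwise, we use that $\tau_j\le(\tau_1-T_j)_+$. For every bounded function $b$ we have $(\tau_1-T_j)_+\le|\tau_1-b|$ when $j$ is large. So (c) shows that $\|\tau_j\|_Y\to0$.

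(d)⇒(a) Let $u\in N^1X$, and take $u_k$ and $w_k$ from Lemma 4.5. By (4.5), statement (d) applies to the numbers $a_k$ and $m_k$. Proposition 4.4, used for the blocks $w_k$ with $k>j$, gives lower semicontinuous functions $V_j$ such that
$$
V_j\ge\sum_{k>j}|w_k|\ge|u-u_j|\ \text{ a.e.}\qquad\text{and}\qquad\|V_j\|_{N^1X}\lesssim\|\tau_{j+1}\|_Y\to0 .
$$
Both $\min\{|u-u_j|,1\}$ and $\min\{V_j,1\}$ belong to $N^1X$. By (F1), there is a set $N$ of capacity zero outside which $\min\{|u-u_j|,1\}\le V_j$ for all $j$.

Given $\varepsilon>0$, choose $j_i$ with $\|V_{j_i}\|_{N^1X}\le4^{-i}\varepsilon$. The open set $G=\bigcup_{i\ge1}\{V_{j_i}>2^{-i}\}$ has capacity at most $\varepsilon$. The continuous functions $u_{j_i}$ converge uniformly to $u$ outside $G\cup N$. Since $C_X$ is outer, $u$ is quasicontinuous.

(b)⇒(c) Assume that (c) fails. Then there is a nonincreasing function $0\le y\in Y$ at positive distance from $L^\infty$. Let $t_k$ be the Lebesgue measure of $\{y>2^k\}$, and use the notation (5.1). Then
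$$
(y-2^j)_+\le y_j\le2y .\tag{6.1}
$$
Hence $y_1\in Y$ and $\inf_j\|y_j\|_Y>0$. By Proposition 5.2,
$$
\varepsilon:=\inf_jC_X\Bigl(\bigcup_{k\ge j}E_k\Bigr)>0,
$$
and there are Lipschitz functions $v_k\ge\chi_{E_k}$ with $v=\sum_kv_k\in N^1X$.

Suppose that $v$ is quasicontinuous. Take an open set $G$ with $C_X(G)<\varepsilon$ such that $v|_{\mathcal P\setminus G}$ is finite and continuous. By Dini's theorem, $\sum_kv_k$ converges uniformly on the compact set $\overline{B(x_0,2)}\setminus G$. So $v_k<1$ there for all large $k$, which means that $E_k\subset G$ for these $k$. This contradicts the definition of $\varepsilon$.

Thus $v$ is not quasicontinuous. The set $\{v>T\}$ is open and has capacity at most $\|v\|_{N^1X}/T$. Hence $\min\{v,T\}\in N^1X$ fails to be quasicontinuous for some $T>0$. As $C_X$ is outer, it is not weakly quasicontinuous either, and (b) fails. ∎

*Proof of Theorem 1.4.* Assume first that $Y_1\subset Y_2$. Such an inclusion between Banach function spaces is continuous. If $X_1\subset L^\infty$, then all functions in $N^1X_1$ are continuous, so $C_{X_1}(E)\gtrsim1$ for every nonempty $E$. This suffices, since $C_{X_2}(E)\le\|1\|_{X_2}$.

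Otherwise $C_{X_1}$ is outer, and we may assume that $E$ is open. Let $u\ge1$ on $E$, and let $g\in X_1$ be an essentially unbounded upper gradient of $u$. Apply Lemma 4.5 in $X_1$, and put $y=\sum_ka_km_k^{1/Q}\chi_{(0,m_k)}$. By Lemma 4.1(b) and (4.5),
$$
\|y\|_{Y_2}\lesssim\|y\|_{Y_1}\lesssim\|u\|_{X_1}+\|g\|_{X_1}.
$$
Proposition 4.4, applied in $X_2$, gives $v\ge\sum_k|w_k|$ with $\|v\|_{N^1X_2}\lesssim\|y\|_{Y_2}$. The function $v+\|u_0\|_{L^\infty}$ is at least $1$ a.e. in $E$. By (F2),
$$
C_{X_2}(E)\lesssim\|u\|_{X_1}+\|g\|_{X_1}.
$$
Taking the infimum over $u$ and $g$ gives the required inequality.

Conversely, assume that $C_{X_2}\lesssim C_{X_1}$. Let $y\ge0$ be bounded and nonincreasing. Define $t_k$, $E_k$ and $y_1$ as in the preceding proof, and put $E=\bigcup_kE_k$. Proposition 5.2, used in both spaces, and (6.1) give
$$
\min\{1,\|y_1\|_{Y_2}\}\lesssim C_{X_2}(E)\lesssim C_{X_1}(E)\lesssim\|y\|_{Y_1}.
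$$
If $\|y\|_{Y_1}$ is below a fixed small constant, it follows that $\|y_1\|_{Y_2}\le1$. Since $y\le2+y_1$, we then have $\|y\|_{Y_2}\lesssim1$. Homogeneity and monotone convergence show that $Y_1\subset Y_2$. ∎

## 7. Examples

The first two examples prove Corollary 1.3(a) and (b). Part (c) follows from (b) with $\Phi(t)=t^{1-1/p}$ when $q=\infty$, and from Theorem 1.1(a) when $q<\infty$.

**Example 7.1.** (Orlicz spaces) Let $X$ have the Luxemburg norm given by an arbitrary Young function $A$. We verify statement (d) from Section 6. Let $f=\sum_ka_k\chi_{(0,m_k)}\in X$, and choose $\lambda>0$ with $\int_0^1A(f/\lambda)\,dt<\infty$. Fix $L\ge1$. For large $j$, we have $Lm_j\le1$ and $L\int_0^{m_j}A(f/\lambda)\,dt\le1$. Thus
$$
\Bigl\|\sum_{k\ge j}a_k\chi_{(0,Lm_k)}\Bigr\|_X\le\lambda .
$$
On the other hand,
$$
\tau_j\le L^{-1/Q}\sum_{k\ge j}a_k(Lm_k)^{1/Q}\chi_{(0,Lm_k)} .
$$
By Lemma 4.1(b), $\limsup_j\|\tau_j\|_Y\lesssim\lambda L^{-1/Q}$. Letting $L\to\infty$ gives (d), and hence (A).

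**Example 7.2.** (Marcinkiewicz spaces) Let $X$ and $\Phi$ be as in Corollary 1.3(b). Then $\|\Phi'\chi_{(0,1)}\|_X\le1$. By Hardy's lemma,
$$
\|\phi\|_{X'}\le\int_0^1\phi\,\Phi'\,dt\quad\text{for nonincreasing }\phi\ge0\text{ on }(0,1).\tag{7.1}
$$
Put $y(t)=\int_t^1\Phi'(s)s^{1/Q-1}\,ds$. Fubini's theorem gives
$$
\int_0^1y\eta\,dt=\int_0^1t^{1/Q}\eta^{**}(t)\Phi'(t)\,dt ,\tag{7.2}
$$
and so $\|y\|_Y\le1$.

If $y(0+)<\infty$, then $t^{1/Q-1}\chi_{(0,1)}\in X'$ by (7.1). Since $t^{1/Q}\eta^{**}(t)\le t^{1/Q-1}\int_0^1\eta\,ds$, the functions $c\delta^{-1}\chi_{(0,\delta)}$ are admissible. Hence $Y=L^\infty$, and (A) holds.

If $y(0+)=\infty$, then $\|\chi_{(0,\delta)}\|_Y\le1/y(\delta)\to0$ as $\delta\to0$. For $\eta=t^{-1/Q}\chi_{(0,\delta)}$, the function $t^{1/Q}\eta^{**}(t)$ is nonincreasing. By (7.1) and (7.2),
$$
\|t^{1/Q}\eta^{**}\|_{X'}\le\int_0^\delta y\eta\,dt .
$$
Therefore $\|y\chi_{(0,\delta)}\|_Y\ge1$ for every $\delta$. It follows that $y$ has distance at least $1$ from $L^\infty$, and (A) fails.

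**Remark 7.3.** Let $X$ be an r.i. Banach function space on $\mathbf R^n$, $n\ge2$, and let $W^1X$ consist of the functions $u\in X$ whose distributional gradient satisfies $|\nabla u|\in X$. Then *every $u\in W^1X$ has a quasicontinuous representative if and only if $L^\infty$ is dense in $Y$.*

To see this, we first note that $W^1X=N^1X$ up to equality a.e., with equivalent norms. Newtonian functions belong to $W^{1,1}_{\rm loc}$, and $|\nabla u|\le g$ a.e. for each upper gradient $g\in X$, see [14]. The converse inclusion is clear if $X\subset L^\infty$. Otherwise, the proof of Lemma 4.5 applies to $u\in W^1X$ with any essentially unbounded $g\in X$ dominating $|\nabla u|$, since it only uses (4.1). It gives the representative $u_0+\sum_kw_k$, which we define as $\infty$ where the series is not absolutely convergent. This function has the upper gradient $Du_0+\sum_kDw_k$, whose norm is controlled by (4.5), because $Dw_k\prec Ca_k\chi_{(0,m_k)}$. By (F2), the capacity $C_X$ is then comparable on open sets to the usual capacity of $W^1X$.

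It remains to show that if $u\in N^1X$ equals a quasicontinuous function $\tilde u$ a.e., then $u=\tilde u$ q.e. This makes $u$ weakly quasicontinuous, so that Theorem 1.2 applies. Choose open sets $G_j$ outside which $\tilde u$ is continuous, and functions $\varphi_j\ge\chi_{G_j}$ with upper gradients $g_j$, such that $\sum_j(\|\varphi_j\|_X+\|g_j\|_X)<\infty$. Let $\rho\in X$ be a Borel function which dominates $\sum_j(\varphi_j+g_j)$ and an upper gradient of $u$, and which is infinite on $N=\{u\ne\tilde u\}$.

On any nonconstant rectifiable curve with $\int_\gamma\rho\,ds<\infty$, the functions $\varphi_j$ tend uniformly to $0$. Such a curve therefore avoids some $G_j$. So $u$ and $\tilde u$ are continuous along it. They agree a.e. on it, and hence everywhere on it. Thus $\rho$ is an upper gradient of $\infty\chi_N$, and $C_X(N)=0$.

**Example 7.4.** (Completeness and (VC) do not imply (E)) Let $e_n$ be the unit vectors of $\ell^2$, and put
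$$
I_n=\{te_n:1/n\le t\le1\}\quad\text{and}\quad\mathcal P=\{0\}\cup\bigcup_{n\ge2}I_n .
$$
This space is complete. Let $d\mu=2^{-n}\,ds$ on $I_n$ and $\mu(\{0\})=0$. The norm $\|f\|_X=\sup_n\int_{I_n}|f|\,ds$ defines a Banach function space.

Given $f\in X$ and $\varepsilon>0$, choose on each $I_n$ a lower semicontinuous majorant of $|f|$ whose integral is at most $\|f\|_X+\varepsilon$. Extend the resulting function by $0$ at the origin, and add $\varepsilon|x|^{-1/2}$. This gives a lower semicontinuous majorant of $|f|$ on $\mathcal P$ with norm at most $\|f\|_X+3\varepsilon$. Hence (VC) holds.

No nonconstant curve passes through $0$, so $C_X(\{0\})=0$. On the other hand, each open set $G\ni0$ contains some point $e_n/n$. If $v\ge1$ on $G$ and $g$ is an upper gradient of $v$, then
$$
1\le2\int_{I_n}|v|\,ds+\int_{I_n}g\,ds .
$$
Thus $C_X(G)\ge\frac12$, and (E) fails.

## References

1. Badr, N., Real interpolation of Sobolev spaces, *Math. Scand.* **105** (2009), 235–264.
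2. Bennett, C. and Sharpley, R., *Interpolation of Operators*, Academic Press, Boston, 1988.
3. Björn, A. and Björn, J., *Nonlinear Potential Theory on Metric Spaces*, European Math. Soc., Zürich, 2011.
4. Björn, A. and Björn, J., Quasicontinuity of $N^{1,\infty}$ functions and the Vitali–Carathéodory property on general metric spaces, arXiv:2605.22674.
5. Björn, A., Björn, J. and Malý, L., Non-quasicontinuous Newtonian functions and outer capacities based on Banach function spaces, arXiv:2503.21665.
6. Björn, A., Björn, J. and Shanmugalingam, N., Quasicontinuity of Newton–Sobolev functions and density of Lipschitz functions on metric spaces, *Houston J. Math.* **34** (2008), 1197–1211.
7. Bortz, S., Moen, K., Olivo, A., Pérez, C. and Rela, E., Weighted Sobolev inequalities via the Meyers–Ziemer framework: measures, isoperimetric inequalities, and endpoint estimates, arXiv:2603.05382.
8. Cianchi, A. and Pick, L., Sobolev embeddings into BMO, VMO, and $L_\infty$, *Ark. Mat.* **36** (1998), 317–340.
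9. Costea, Ş. and Miranda, M., Jr., Newtonian Lorentz metric spaces, *Illinois J. Math.* **56** (2012), 579–616.
10. DeVore, R. and Scherer, K., Interpolation of linear operators on Sobolev spaces, *Ann. of Math.* **109** (1979), 583–599.
11. Edmunds, D. E., Kerman, R. and Pick, L., Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms, *J. Funct. Anal.* **170** (2000), 307–355.
12. Eriksson-Bique, S. and Poggi-Corradini, P., Density of continuous functions in Sobolev spaces with applications to capacity, arXiv:2303.00649.
13. Hajłasz, P. and Koskela, P., Sobolev met Poincaré, *Mem. Amer. Math. Soc.* **145**:688 (2000).
14. Heinonen, J., Koskela, P., Shanmugalingam, N. and Tyson, J. T., *Sobolev Spaces on Metric Measure Spaces*, Cambridge Univ. Press, Cambridge, 2015.
15. Janson, S., Minimal and maximal methods of interpolation, *J. Funct. Anal.* **44** (1981), 50–73.
16. Kerman, R. and Pick, L., Optimal Sobolev imbeddings, *Forum Math.* **18** (2006), 535–570.
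17. Kinnunen, J., Korte, R., Shanmugalingam, N. and Tuominen, H., Lebesgue points and capacities via the boxing inequality in metric spaces, *Indiana Univ. Math. J.* **57** (2008), 401–430.
18. Malý, J., Swanson, D. and Ziemer, W. P., Fine behavior of functions whose gradients are in an Orlicz space, *Studia Math.* **190** (2009), 33–71.
19. Malý, L., Newtonian spaces based on quasi-Banach function lattices, *Math. Scand.* **119** (2016), 133–160.
20. Malý, L., Fine properties of Newtonian functions and the Sobolev capacity on metric measure spaces, *Rev. Mat. Iberoam.* **32** (2016), 219–255.
21. Meyers, N. G. and Ziemer, W. P., Integral inequalities of Poincaré and Wirtinger type for BV functions, *Amer. J. Math.* **99** (1977), 1345–1360.
22. Myyryläinen, K., Pérez, C. and Weigt, J., Weighted fractional Poincaré inequalities via isoperimetric inequalities, arXiv:2304.02681.
23. Shanmugalingam, N., Newtonian spaces: an extension of Sobolev spaces to metric measure spaces, *Rev. Mat. Iberoam.* **16** (2000), 243–279.
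24. Tuominen, H., Orlicz–Sobolev spaces on metric measure spaces, *Ann. Acad. Sci. Fenn. Math. Diss.* **135** (2004).
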